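\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\FF{{\mathbb F}}
\def\CC{{\mathcal C}}
\def\Sym{\mathfrak{S}}
\def\SSYT{\mathrm{SSYT}}
\newcommand{\tab}[4]{\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}}

\begin{document}

\title[Homology concentration without Morse theory]
{Homology concentration for plane partitions without Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hersh, Shareshian and Stanton that their
mod 2 complex of plane partitions in a box has homology only in even dimensions,
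with a basis indexed by domino tableaux. Rounding tableau entries down to even
numbers splits the complex into spaces of polynomials of bounded degrees, on which
the boundary map is differentiation. Their theorem on partitions in a rectangle
follows from the one-row case by transposing a matrix.
\end{abstract}

\maketitle

\section{Introduction}

Plane partitions in a box, and their symmetry classes, have been counted by many
methods since MacMahon found their generating function $X(q)$ by volume. Stanley
\cite{Sta} counted the self-complementary ones. Stembridge \cite{Ste1} showed
that their number is $X(-1)$, and in \cite{Ste2} he used canonical bases to relate
them to domino tableaux. This is a basic example of his \emph{$q=-1$ phenomenon},
in which the value of a generating function at $-1$ counts the fixed points of an
involution.

Hersh, Shareshian and Stanton \cite{HSS} explained this example homologically.
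They defined a chain complex over $\FF_2$ with one generator of dimension $i$ for
each plane partition of volume $i$ in the box, so that $X(-1)$ is its Euler
characteristic. Their main result \cite[Theorem 5.8]{HSS} says that the homology
vanishes in odd dimensions and has an explicit basis of ``critical'' tableaux.
They proved a companion result \cite[Theorem 4.4]{HSS} for a complex of wreath
product invariants indexed by the partitions in a rectangle. Their proofs, the
only ones known to us, rest on a lemma of algebraic discrete Morse theory. For each
of the two complexes one builds a matching, proves that it is an involution,
proves that it is acyclic, finds its unmatched elements, and checks the boundary
coefficients.

Here we show that none of these steps is needed. If tableaux are sorted according
to the result of rounding their entries down to even numbers, then each class spans
a subcomplex, and in suitable coordinates the boundary map on that subcomplex is
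\[
\frac{\partial}{\partial x_1}+\cdots+\frac{\partial}{\partial x_s}.
\]
Its homology can be read off at sight. Section \ref{split} contains this
computation and Section \ref{box} contains the coordinates. Together they prove
the main result, Theorem \ref{box-thm}, from the definitions. In Section
\ref{rect} we observe that the complex for the rectangle is the transpose of the
complex of one-row tableaux, so it needs no separate analysis.

The coordinates come from the strings of free entries used by Bender and Knuth
\cite{BeKn} to prove that Schur functions are symmetric. The idea of replacing a
Morse matching by a direct sum appears, for a different complex, in a remark of Cai
and Readdy \cite[Remark 6.4]{CR}, who use a decomposition into Boolean algebras. A
Boolean decomposition of the tableau poset is derived from the matching in
\cite[Theorem 5.9]{HSS}, extending one in \cite{FRST}, but it is not used there to
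compute homology. Our classes are unions of those Boolean algebras. Being the
fibers of a map, they partition the tableaux automatically.

The last two sections are supplements. In \cite{HSS}, the passage from the homology
basis to self-complementary plane partitions is quoted from \cite{Ste2}. Section
\ref{self} makes this passage by an explicit bijection, following Berenstein and
Kirillov \cite{BeKi}. It uses the classical description of evacuation on
rectangular tableaux, which is the only result we quote without proof. Section
\ref{morse} shows that the acyclicity of the two matchings of \cite{HSS} also
follows from our coordinates.

\section{A splitting lemma}\label{split}

In this section we compute the homology of the complexes that will occur as
summands. Given positive integers $m_1,\dots,m_s$, where $s\ge0$, let
$K(m_1,\dots,m_s)$ be the $\FF_2$-span of the monomials
$x_1^{j_1}\cdots x_s^{j_s}$ with $0\le j_b\le m_b$ for all $b$. Grade it by total
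degree, and put $\partial=\sum_b\partial/\partial x_b$.

\begin{lemma}\label{split-lemma}
The pair $(K(m_1,\dots,m_s),\partial)$ is a chain complex. If some $m_b$ is odd, it
is acyclic. If every $m_b$ is even, then $x_1^{m_1}\cdots x_s^{m_s}$ is a cycle and
the other monomials span an acyclic subcomplex.
\end{lemma}

\begin{proof}
In one variable, $\partial x^{2i+1}=x^{2i}$ and $\partial x^{2i}=0$. So $K(m)$ is a
direct sum of two-term complexes $x^{2i+1}\mapsto x^{2i}$ and, if $m$ is even, the
line spanned by the cycle $x^m$. In general, $K(m_1,\dots,m_s)$ is the tensor
product of the complexes $K(m_b)$. Expand this product as a direct sum. Each summand
with a two-term factor is acyclic, since the contraction $x^{2i}\mapsto x^{2i+1}$ of
that factor, tensored with the identity, contracts the summand. A summand with no
such factor exists only when every $m_b$ is even, and it is then the line spanned by
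$x_1^{m_1}\cdots x_s^{m_s}$.
\end{proof}

\section{Application to plane partitions in a box}\label{box}

Fix positive integers $r,c,t$ and put $n=r+t$. Let $\SSYT(r,c,t)$ be the set of
$r\times c$ arrays with entries in $\{0,\dots,n-1\}$, weakly increasing rows and
strictly increasing columns. We call them \emph{tableaux}. Subtracting $i-1$ from
row $i$ of a tableau $T$, for each $i$, gives an array $\pi_T$ with entries in
$\{0,\dots,t\}$ and weakly increasing rows and columns. This identifies tableaux
with plane partitions in an $r\times c\times t$ box. The \emph{rank} of $T$ is the
volume of $\pi_T$, that is, the sum of its entries.

Call an odd entry $v$ of $T$ \emph{free} if there is no $v-1$ directly above it.
Call an even entry $v$ \emph{free} if $v<n-1$ and there is no $v+1$ directly below
it. In these terms, the complex and the basis of \cite[Section 5]{HSS} are as
follows.

\begin{definition}
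Let $\CC(r,c,t)$ be the $\FF_2$-vector space with basis $\SSYT(r,c,t)$, graded by
rank. For a tableau $T$, consider the pairs $(R,v)$ such that $v$ is odd and row $R$
contains an odd number of free copies of $v$. Let $dT$ be the sum, over these pairs,
of the array obtained from $T$ by lowering the leftmost $v$ in row $R$ to $v-1$.

A tableau is \emph{critical} if it has no free even entry and each row contains an
even number of free copies of each odd value.
\end{definition}

Let $\overline T$ be the array obtained by lowering every odd entry of $T$ by one.
The \emph{class} of $T$ is the set of tableaux $S$ with $\overline S=\overline T$.
For a given row and a given $a$, the cells in that row holding a free $2a$ or a free
$2a+1$ form a \emph{block} of $T$, provided there are any. To \emph{refill} a block
of size $m$ is to write in it, from left to right,
\begin{equation}\label{fill}
\underbrace{2a,\dots,2a}_{m-j},\ \underbrace{2a+1,\dots,2a+1}_{j}
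\qquad\text{for some } 0\le j\le m.
\end{equation}
The next lemma is the observation of Bender and Knuth, applied to all pairs
$\{2a,2a+1\}$ at once.

\begin{lemma}\label{class-lemma}
Let $T$ be a tableau.
\begin{enumerate}
\item[(i)] If $2a<n-1$, the entries $2a$ and $2a+1$ of any row appear in this order:
the non-free copies of $2a$, the block (if any), the non-free copies of $2a+1$.
\item[(ii)] The class of $T$ consists of all arrays obtained by refilling the blocks
of $T$ independently, and its members all have the same blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
If a $2a$ has $2a+1$ below it, then so does each $2a$ further left in its row, since
the entry below the latter exceeds $2a$ and is at most $2a+1$. Symmetrically, if a
$2a+1$ has $2a$ above it, then so does each $2a+1$ further right. This proves (i).

An entry is non-free exactly when, in $\overline T$, its cell either agrees with a
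vertical neighbor or holds $n-1$. In the first case the two cells of $T$ hold $2a$
above $2a+1$, where $2a$ is their common entry in $\overline T$. In the second case
the cell of $T$ holds $n-1$. Thus $\overline T$ determines the blocks and all entries
outside them, and so each member of the class is a refilling of $T$.

Conversely, refilling preserves $\overline T$ and keeps all entries at most $n-1$.
Adjacent cells that differ in $\overline T$ therefore stay in strictly increasing
order. Vertical neighbors that agree in $\overline T$ are untouched, and horizontal
neighbors that agree in $\overline T$ stay in weakly increasing order by (i). So
each refilling is a tableau in the class of $T$.
\end{proof}

\begin{theorem}[{\cite[Proposition 5.1 and Theorem 5.8]{HSS}}]\label{box-thm}
The pair $(\CC(r,c,t),d)$ is a chain complex. Its homology has the critical
tableaux as a basis and is concentrated in even dimensions. More precisely,
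\begin{enumerate}
\item[(i)] the critical tableaux are cycles, and the other tableaux span an acyclic
subcomplex;
\item[(ii)] every critical tableau has even rank.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a class, with blocks of sizes $m_1,\dots,m_s$. By Lemma \ref{class-lemma}(ii) we
may identify its members with the monomials $x_1^{j_1}\cdots x_s^{j_s}$ of
$K(m_1,\dots,m_s)$, where $j_b$ is the number of odd entries in block $b$. If
$j_b>0$, the first of these entries is the leftmost copy of its value in its row, by
Lemma \ref{class-lemma}(i). So $d$ produces one term for each odd $j_b$, and that
term is obtained by lowering $j_b$ by one. In other words, $d=\partial$. Hence, up to
a shift of grading in each summand,
\[
(\CC(r,c,t),d)\ \cong\ \bigoplus_{\text{classes}}\bigl(K(m_1,\dots,m_s),\partial\bigr).
\]
A tableau is critical exactly when $j_b=m_b$ and $m_b$ is even for every $b$. Lemma
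\ref{split-lemma} now gives $d^2=0$ and (i).

For (ii), tile a critical tableau $T$ as follows. Cover each even entry $2a<n-1$,
together with the $2a+1$ below it, by a vertical domino. Each block is a run of
equal entries of even length; cover it by horizontal dominoes. Any cell left over
holds the value $n-1$, which must then be even, and so lies in the last row. In
$\pi_T$, each domino covers two equal entries and each leftover cell holds $t$. If
there are no leftover cells, the rank is therefore even. Otherwise $r+t$ is odd, so
$rt$ is even. The number of leftover cells has the parity of $rc$, and so the rank
has the parity of $rct$, which is even.
\end{proof}

\begin{example}\label{ex}
For $r=c=t=2$, the $20$ tableaux fall into six classes.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|cccccc}
\overline T&\tab0000&\tab0002&\tab0022&\tab0202&\tab0222&\tab2222\\ \hline
\text{block sizes}&\text{none}&1,1&2,2&\text{none}&1,1&\text{none}\\
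\text{size of class}&1&4&9&1&4&1\\
\text{critical tableau}&\tab0011&\text{none}&\tab1133&\tab0213&\text{none}&\tab2233
\end{array}
\]
The homology has one generator in each of the dimensions $0,4,6,8$.
\end{example}

The tiling just used also gives the description of the basis in
\cite[Proposition 5.7]{HSS}. By a \emph{domino tableau} we mean a tiling of the
$r\times c$ rectangle by dominoes with odd labels in $\{0,\dots,n-1\}$, with single
cells labelled $n-1$ also allowed in the last row when $n-1$ is even. From tile to
tile, the labels must increase weakly along rows and strictly down columns.

\begin{proposition}
Critical tableaux are in bijection with domino tableaux.
\end{proposition}

\begin{proof}
Tile a critical tableau $T$ as above, and label each tile by its largest entry. The
labels increase weakly along rows and columns. Vertical neighbors with equal labels
agree in $\overline T$, so they lie in one domino. Thus we have a domino tableau.

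Conversely, given a domino tableau, write each label in the cells of its tile and
subtract one from the top cell of each vertical domino. Columns then increase
strictly. A row could decrease only if a vertical domino labelled $v$ had, just left
of its top cell, a cell labelled $v$ that is not itself the top of a vertical domino.
The label below that cell would exceed $v$ while lying left of a $v$, which is
impossible. So we obtain a tableau. Its free entries are exactly those in the
horizontal dominoes, so it is critical, and the two constructions are inverse.
\end{proof}

\section{Application to partitions in a rectangle}\label{rect}

Let $G=\Sym_\ell\wr\Sym_k$ act on the boxes of a $k\times\ell$ rectangle by
permuting the rows and the boxes within each row. The orbit of a set of boxes is
determined by its \emph{type}, the list $\lambda_1\ge\dots\ge\lambda_k\ge0$ of its
row sizes. In the $\FF_2$-vector space with these sets as basis, let $e_\lambda$ be
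the sum of all sets of type $\lambda$. The $e_\lambda$ form a basis of the space
$\CC(\FF_2)^G$ of invariants, graded by $|\lambda|$. The boundary map $D$ of
\cite{HSS} sends a set to the sum of the sets obtained from it by deleting one box.

Call $\lambda$ \emph{critical} if no nonzero part has the parity of $\ell$, and each
part of the other parity (including $0$ when $\ell$ is odd) has even multiplicity.

\begin{theorem}[{\cite[Theorem 4.4]{HSS}}]\label{rect-thm}
The $e_\lambda$ with $\lambda$ critical form a basis for the homology of
$(\CC(\FF_2)^G,D)$. This homology is concentrated in even dimensions.
\end{theorem}

\begin{proof}
The map $\lambda\mapsto T_\lambda=(\ell-\lambda_1,\dots,\ell-\lambda_k)$ is a
bijection from types to $\SSYT(1,k,\ell)$, and $\lambda$ is critical exactly when
$T_\lambda$ is. Fix a set $S$ of type $\mu$, so that $T_\mu$ lists the numbers of
boxes missing from the rows of $S$. The coefficient of $e_\mu$ in $De_\lambda$ counts
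the boxes whose addition to $S$ gives a set of type $\lambda$. This count is zero
unless $T_\lambda$ arises from $T_\mu$ by lowering the leftmost copy of some $v$ to
$v-1$. In that case it is $v$ times the multiplicity of $v$ in $T_\mu$. Modulo $2$,
this is the coefficient of $T_\lambda$ in $dT_\mu$.

So the matrix of $D$ is the transpose of the matrix of $d$ on $\CC(1,k,\ell)$.
Transposition preserves direct sums and acyclicity, so Theorem \ref{box-thm}(i)
gives the basis. Finally, $|\lambda|$ is even for critical $\lambda$, since the
nonzero parts have even multiplicities.
\end{proof}

\section{A bijection with self-complementary partitions}\label{self}

In this section we index both homology bases by fixed points of complementation.
Let $\rho$ rotate a tableau by $180^\circ$ and replace each entry $v$ by $n-1-v$.
Then $\pi_{\rho T}$ is the complement of $\pi_T$ in the box. Likewise, $\lambda$ is
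self-complementary in its rectangle exactly when $\rho$ fixes $T_\lambda$.

For $1\le i\le n-1$, the \emph{Bender--Knuth involution} $\tau_i$ acts on each row of
a tableau as follows. The copies of $i-1$ with no $i$ below and the copies of $i$
with no $i-1$ above form a string $(i-1)^u\,i^v$, and $\tau_i$ replaces it by
$(i-1)^v\,i^u$. The result is a tableau, as in Lemma \ref{class-lemma}. The
definition gives
\[
\tau_i^2=1,\qquad \tau_i\tau_j=\tau_j\tau_i\ \text{ if }|i-j|>1,\qquad
\rho\tau_i\rho=\tau_{n-i}.
\]
Put $p_i=\tau_1\tau_2\cdots\tau_i$ and $\epsilon_i=p_{i-1}p_{i-2}\cdots p_1$, with
$p_0=\epsilon_0=\epsilon_1=1$. We use the classical fact that
\begin{equation}\label{evac}
\epsilon_n=\rho\quad\text{on }\SSYT(r,c,t).
\end{equation}
Indeed, $\epsilon_n^{-1}$ is Sch\"utzenberger's evacuation \cite{Ga}, and evacuation
of a rectangular tableau is the involution $\rho$; see \cite[Section 2]{BPS} for
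both statements. When $r=1$ no reference is needed: $\tau_i$ exchanges the
multiplicities of $i-1$ and $i$, so $\epsilon_n$ reverses the list of multiplicities.

\begin{lemma}[{Berenstein--Kirillov \cite[Lemma 1.3]{BeKi}}]\label{conj}
For $0\le i\le n$, put $w_i=p_{i-2}p_{i-4}\cdots$. Then
$\epsilon_i=w_i(\tau_{i-1}\tau_{i-3}\cdots)w_i^{-1}$, where the products run over
positive indices.
\end{lemma}

\begin{proof}
Moving the last letter of each factor of $\epsilon_i$ to the right gives
$\epsilon_i=\epsilon_{i-1}p_{i-1}^{-1}$ for $i\ge1$. Hence, for $i\ge2$,
\[
\epsilon_i=p_{i-1}\epsilon_{i-1}=p_{i-2}\,\tau_{i-1}\epsilon_{i-2}\,p_{i-2}^{-1}.
\]
Since $\tau_{i-1}$ commutes with $w_{i-2}$, the lemma follows by induction from the
trivial cases $i=0,1$.
\end{proof}

\begin{corollary}
For a critical tableau $T$, obtain $T^\circ$ by lowering the entries in the left half
of each block by one. Then $T\mapsto w_n\rho\,T^\circ$ is a bijection from the
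critical tableaux to the fixed points of $\rho$. Consequently the $q=-1$ phenomenon
holds for plane partitions in a box and for partitions in a rectangle.
\end{corollary}

\begin{proof}
The product $\delta=\tau_1\tau_3\tau_5\cdots$ replaces $j$ by $m-j$ in every block
\eqref{fill}. It therefore has one fixed point in each class whose block sizes are
all even, and no others. These fixed points are the tableaux $T^\circ$. Now
$\rho\delta\rho=\tau_{n-1}\tau_{n-3}\cdots$, so \eqref{evac} and Lemma \ref{conj} give
$\rho=(w_n\rho)\,\delta\,(w_n\rho)^{-1}$. Thus $w_n\rho$ carries the fixed points of
$\delta$ onto those of $\rho$.

In either setting, the value of the generating function at $-1$ is the Euler
characteristic of the complex. By Theorems \ref{box-thm} and \ref{rect-thm}, this is
the number of critical elements.
\end{proof}

The four critical tableaux of Example \ref{ex} are sent, in order, to $\tab1122$,
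$\tab0213$, $\tab0123$ and $\tab0033$.

\section{The Morse matchings recovered}\label{morse}

The statements of \cite[Theorem 4.4 and Proposition 5.4]{HSS} include the acyclicity
of two matchings. We have not needed these, but for completeness we derive them too.

Call a block \eqref{fill} \emph{active} if $2\lfloor j/2\rfloor<m$. Fix an order on
the blocks of each class, and let $M$ exchange $j=2i$ and $j=2i+1$ in the first
active block. This does not change which blocks are active, so $M$ is a matching, and
its unmatched elements are the critical tableaux.

The two conditions in \cite[Definition 5.2]{HSS} say that a block has $j$ odd, or has
$j$ even and less than $m$. That matching is therefore $M$, with blocks ordered from
top to bottom and then from left to right. In $T_\lambda$, a block corresponds to the
parts $p$ and $p-1$ of $\lambda$ for some $p>0$ of the parity of $\ell$, and $j$ is the
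multiplicity of $p-1$. The rule of \cite[Definition 4.2]{HSS} takes the least $p$ with
an active block, raises a part $p-1$ if $j$ is odd, and lowers a part $p$ otherwise.
So it is $M$, with blocks ordered from right to left. The map
$\lambda\mapsto T_\lambda$ reverses the partial order, which does not affect
acyclicity.

\begin{proposition}
Order $\SSYT(r,c,t)$ entrywise. In its Hasse diagram, direct the edges of $M$ upward
and all other edges downward. Then there is no directed cycle.
\end{proposition}

\begin{proof}
No directed edge raises an entry of $\overline T$, so a cycle stays in one class.
Within a class no directed edge raises any $\lfloor j_b/2\rfloor$, so these numbers
are constant on the cycle. Hence so is the first active block $b$. The cycle contains
an upward edge, which raises $j_b$, and so it contains an edge lowering $j_b$. That
edge preserves $\lfloor j_b/2\rfloor$, so it belongs to $M$ and cannot be directed
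downward.
\end{proof}

\end{document}
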